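\documentclass{amsart}
\usepackage{amsthm,amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\T}{\mathbb T}
\newcommand{\D}{\mathbb D}
\newcommand{\C}{\mathbb C}
\newcommand{\ran}{\operatorname{ran}}
\newcommand{\cl}{\operatorname{cl}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\begin{document}

\title[Hyponormal Toeplitz Operators]{Hyponormal Toeplitz Operators and Quasiregular Maps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study hyponormal Toeplitz and block Toeplitz operators whose symbols are arbitrary bounded measurable functions, and ask how much of Halmos's dichotomy ``normal or analytic'' is true for them. A symbol is called strict if the contractive function in Cowen's criterion can be chosen of norm less than one.

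First, for every strict matrix symbol $\Phi$ and every $\lambda$, we write $T_\Phi-\lambda$ as an invertible operator times an analytic Toeplitz operator. This determines the spectrum, the Fredholm domain and the index.

Second, we show that a non-normal hyponormal operator $T_\varphi$ with scalar symbol either satisfies an equation $\varphi-c=k\,\overline{(\varphi-c)}$ or determines a nonconstant $F\in H^\infty$ such that $T_\varphi-\lambda$ has non-dense range for all $\lambda\in F(\D)$. A strict symbol is the boundary function of $F$ composed with a quasiconformal homeomorphism of the disk. In that case $T_\varphi$ and $T_F$ have the same spectrum, essential spectrum, index and trace of the self-commutator.

Third, we prove that for a nonconstant strict scalar symbol the eigenvectors of $T_\varphi^*$ are complete. Thus $T_\varphi$ is multiplication by the analytic function $F$ on a Hilbert space of functions on the disk.
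\end{abstract}

\maketitle

\section{Introduction}

Toeplitz operators and their block versions occur throughout analysis and mathematical physics. Each is determined by one function on the circle, but it is hard to read spectral information from that function. The spectrum is known when the symbol is selfadjoint, analytic or piecewise continuous. For a general bounded scalar symbol little can be said beyond Widom's theorem that the spectrum is connected \cite{Wi}, and for matrix symbols even this fails. Hyponormal operators, for their part, have a rich general theory \cite{MP} and few concrete examples. This paper develops the spectral theory of operators that belong to both classes, with no regularity assumption on the symbol.

We begin with some notation; \cite{BS}, \cite{Do}, \cite{Ga} and \cite{Ni} serve as general references. A Hilbert space operator $T$ is \emph{hyponormal} if $[T^*,T]:=T^*T-TT^*\ge0$, and \emph{subnormal} if it has a normal extension. Let $\D$ be the open unit disk, $\T$ its boundary, $m$ normalized arc length and $dA$ area measure. Write $M_n$ for the $n\times n$ matrices, $P$ for the projection of $L^2_{\C^n}$ onto the Hardy space $H^2_{\C^n}$, and $P^\perp:=I-P$. For $\Phi\in L^\infty_{M_n}$ the Toeplitz and Hankel operators are
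$$
T_\Phi x:=P(\Phi x),\qquad H_\Phi x:=P^\perp(\Phi x)\qquad(x\in H^2_{\C^n}).
$$
We call $T_\Phi$ \emph{analytic} if $\Phi\in H^\infty_{M_n}$. Scalar symbols are written in lower case.

Hyponormality was characterized by Cowen \cite{Co2} for $n=1$ (see also \cite{NT}), and by Gu, Hendricks and Rutherford \cite{GHR} in general.

\medskip
\noindent{\bf The Cowen and Gu--Hendricks--Rutherford Theorem.} {\it Let $\Phi\in L^\infty_{M_n}$. The operator $T_\Phi$ is hyponormal if and only if $\Phi^*\Phi=\Phi\Phi^*$ a.e.\ and the set
$$
\mathcal E(\Phi):=\{K\in H^\infty_{M_n}:\ \|K\|_\infty\le1,\ \Phi-K\Phi^*\in H^\infty_{M_n}\}
$$
is nonempty.}

\begin{definition}
A symbol $\Phi$ is \emph{strict} if $T_\Phi$ is hyponormal and $\mathcal E(\Phi)$ contains a function $K$ with $\|K\|_\infty<1$.
\end{definition}

The strict scalar symbols are exactly the functions
$$
\varphi=\frac{C+k\overline C}{1-|k|^2},\qquad C,k\in H^\infty,\quad\|k\|_\infty<1 .
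$$
They need not be continuous anywhere or of bounded type, and their range may have positive area. If $f,g\in H^\infty$ and $T_{f+\overline g}$ is hyponormal, then $f+t\overline g$ is strict for $0\le t<1$.

Halmos's Problem 5 \cite{Ha} asks whether a subnormal Toeplitz operator must be normal or analytic. The answer is yes for symbols of bounded type \cite{Ab}. Curto, Hwang and Lee \cite{CHL} obtained results of this kind for rational matrix symbols; see \cite{ACHLP} for recent work. In general the answer is no, as Cowen and Long showed \cite{CoL}, \cite{Co1}. Their examples have strict symbols.

Behind Problem 5 lies the question whether positivity of the self-commutator forces a Toeplitz operator to carry an analytic structure. For rational or smooth symbols, under conditions on the curve $\varphi(\T)$, such a structure is supplied by the similarity theorems and Riemann surface models of Clark and Morrel \cite{CM} and Yakubovich \cite{Ya}. Farenick and Lee \cite{FL} studied the spectra of hyponormal Toeplitz operators with continuous symbols. All of this work starts from the curve, and a measurable symbol has none. We start instead from the Cowen function, which we use to continue the symbol into the disk.

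Section 3 treats matrix symbols. For $K\in\mathcal E(\Phi)$ and $\lambda\in\C$, the function
$$
C_\lambda:=(\Phi-\lambda)-K(\Phi-\lambda)^*
$$
is analytic. We show that if $\det C_\lambda$ has an isolated zero, then $\overline\lambda$ is an eigenvalue of $T_\Phi^*$. For strict symbols we show that $T_\Phi-\lambda$ is an invertible operator times $T_{C_\lambda}$. We deduce that the spectrum consists of at most $n$ points together with the closure of an explicit open set of such $\lambda$.

Section 4 treats scalar symbols. Here the equation $C_\lambda(z)=0$ has exactly one solution $\lambda=\Lambda(z)$, and $\Lambda$ satisfies the conjugate Beltrami equation $\overline\partial\Lambda=k\,\overline{\partial\Lambda}$. This equation is familiar from conductivity problems \cite{AP}, \cite{BLRR}. It follows that $\Lambda$ is either constant or of the form $F\circ\chi$, with $F\in H^\infty$ and $\chi$ a homeomorphism of $\D$. For a strict symbol we prove that $T_\varphi$ and the analytic operator $T_F$ have the same spectral picture and the same trace of the self-commutator.

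As an application we obtain hyperinvariant subspaces for all nonscalar hyponormal Toeplitz operators on $H^2$ outside one explicit family, and for all those with continuous symbols. General operators are now known to lack such subspaces \cite{OA}, \cite{An}, \cite{Ta}. The earlier existence theorems that apply here require regularity of the symbol and its range \cite{Pe}, a thick spectrum \cite{Br}, or a spectrum with convex polynomial hull \cite{MT}.

Section 5 contains the main theorem, which combines with Section 4 to give the following form of Halmos's dichotomy.

\medskip
\noindent{\it If $\varphi$ is a nonconstant strict symbol, then the eigenvectors of $T_\varphi^*$ span $H^2$. Moreover, $T_\varphi$ is unitarily equivalent to multiplication by a bounded analytic function $F$ on a Hilbert space of functions on $\D$, and $\sigma(T_\varphi)=\cl F(\D)$.}

\medskip
When the essential range of $\varphi$ has area zero, completeness can be deduced from Putnam's inequality \cite{Pu}. The difficulty is an essential range of positive area, which could carry a part of the operator that the eigenvectors do not see. We rule this out by a Sobolev estimate in the spectral parameter.

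We do not characterize the subnormal Toeplitz operators, and we do not prove that $T_\varphi$ is similar to $T_F$. Example \ref{ex:cone} shows that the description of the spectrum fails for some symbols that are not strict. Section 6 lists the questions that remain.

\section{Basic Theory and Preliminaries}

We shall use two elementary facts. If $\Psi\in L^\infty_{M_n}$ and $C\in H^\infty_{M_n}$, then $T_{\Psi C}=T_\Psi T_C$. If $\Re\Psi\ge\delta I$ a.e.\ for some $\delta>0$, then $T_\Psi$ is invertible and $\|T_\Psi^{-1}\|\le1/\delta$. The next lemma collects the standard properties of analytic symbols \cite{Do}, \cite{Ni}.

\begin{lemma}\label{lem:analytic}
Let $C\in H^\infty_{M_n}$.
\begin{itemize}
\item[(a)] $\ker T_C\ne\{0\}$ if and only if $\det C\equiv0$.
\item[(b)] If $\det C\not\equiv0$ has no singular inner factor, then $\dim\ker T_C^*$ is the number of zeros of $\det C$ in $\D$, counted with multiplicity.
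\item[(c)] $T_C$ is bounded below if and only if $C^{-1}\in L^\infty_{M_n}$.
\item[(d)] $T_C$ is invertible if and only if $\inf_\D|\det C|>0$. It is Fredholm if and only if $\liminf_{|z|\to1}|\det C(z)|>0$, and then its index is minus the number of zeros of $\det C$.
\end{itemize}
\end{lemma}

We also need four classical theorems.

\medskip
\noindent{\bf Zygmund's Theorem} \cite[Chapter III]{Ga}. {\it If $v$ is real and $t\|v\|_\infty\le\alpha<\pi/2$, where $t>0$, then the conjugate function $\widetilde v$ satisfies $\int e^{t|\widetilde v|}\,dm\le2/\cos\alpha$.}

\medskip
\noindent{\bf The Vector-valued Riesz Theorem} \cite{BCP}. {\it If $1<r,t<\infty$ and $X$ is a closed subspace of an $L^r$-space, then $P^\perp$ is bounded on $L^t(\T;X)$.}

\medskip
\noindent{\bf Sto\"{\i}low's Theorem} \cite[Chapter 5]{AIM}. {\it Let $\Lambda$ be a nonconstant smooth map of a plane domain with $|\overline\partial\Lambda|\le\kappa|\partial\Lambda|$, where $\kappa<1$. Then $\Lambda$ is an analytic function composed with a quasiconformal homeomorphism.}

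\medskip
\noindent{\bf The Remez Inequality} \cite{BG}. {\it If $Q$ is a real polynomial of degree at most $d$ in two variables, $\Delta$ is a disk, and $E\subseteq\Delta$ has positive area $|E|$, then $\sup_\Delta|Q|\le(8|\Delta|/|E|)^d\sup_E|Q|$.}

\medskip
The following notation is fixed for the rest of the paper. The operator $T:=T_\Phi$ is hyponormal, $K\in\mathcal E(\Phi)$, and $\kappa:=\|K\|_\infty$. Whenever $\Phi$ is assumed strict, $K$ is chosen with $\kappa<1$. We put $C:=\Phi-K\Phi^*$ and
\begin{equation}\label{eq:C}
C_\lambda:=(\Phi-\lambda)-K(\Phi-\lambda)^*=C-\lambda+\overline\lambda K\in H^\infty_{M_n}.
\end{equation}
Let $N(\lambda)\in\{0,1,\dots,\infty\}$ be the number of zeros of $\det C_\lambda$ in $\D$, counted with multiplicity, and set
$$
Z:=\{\lambda:\ \det C_\lambda\equiv0\},\qquad \Omega:=\{\lambda\notin Z:\ N(\lambda)>0\}.
$$
By Hurwitz's theorem, $\Omega$ is open. Finally, let $\omega(t):=\overline t/t$ for $t\ne0$, and $\omega(0):=1$. If $G$ is a normal matrix or operator, then $\omega(G)$ is unitary and $G^*=\omega(G)G$.

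The next lemma is a version of Frostman's theorem for the family (\ref{eq:C}), which is not analytic in $\lambda$.

\begin{lemma}\label{lem:frostman}
If $\Phi$ is strict, then for almost every $\lambda\in\C$ the function $\det C_\lambda$ is not identically zero and has no singular inner factor.
\end{lemma}

\begin{proof}
For $z\in\D$, and for almost every $z\in\T$, put $p_z(\lambda):=\det C_\lambda(z)$. This is a polynomial of degree at most $n$ in $\Re\lambda$ and $\Im\lambda$, with coefficients bounded independently of $z$. If $(1-\kappa)|\lambda|\ge1+\|C\|_\infty$, then $\|C_\lambda(z)v\|\ge\|v\|$ for all $v$, so $|p_z(\lambda)|\ge1$. Hence all the $p_z$ lie in a compact set $\mathcal P$ of nonzero polynomials.

Fix a disk $\Delta$. Applying the Remez inequality to $|p|^2$ gives a constant $c$ such that $\{\lambda\in\Delta:|p(\lambda)|<\varepsilon\}$ has area at most $c\,\varepsilon^{1/n}$ for all $p\in\mathcal P$ and $\varepsilon>0$. The functions $\log|p|$, $p\in\mathcal P$, are therefore uniformly integrable on $\Delta$. So $p\mapsto\int_\Delta\log|p|\,dA$ is bounded and continuous on $\mathcal P$. By bounded convergence and Fubini's theorem,
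\begin{equation}\label{eq:frost}
\lim_{r\to1}\int_\Delta\int_\T\log|p_{r\zeta}(\lambda)|\,dm(\zeta)\,dA(\lambda)
=\int_\Delta\int_\T\log|p_\zeta(\lambda)|\,dm(\zeta)\,dA(\lambda)>-\infty .
\end{equation}
In particular, $\lambda\notin Z$ for almost every $\lambda\in\Delta$. For such $\lambda$, the inner integral on the left increases to the inner integral on the right minus the mass of the singular measure of $\det C_\lambda$. By (\ref{eq:frost}) this mass vanishes for almost every $\lambda\in\Delta$.
\end{proof}

\section{Spectra of Hyponormal Block Toeplitz Operators}

We start with an inequality that holds for every hyponormal symbol.

\begin{lemma}\label{lem:ineq}
If $x\in L^2_{\C^n}$ and $C_\lambda x\in H^2_{\C^n}$, then $\|C_\lambda x\|\le2\,\|P((\Phi-\lambda)x)\|$.
\end{lemma}

\begin{proof}
Put $G:=\Phi-\lambda$. Since $G$ is normal a.e.,
$$
\|Gx-C_\lambda x\|=\|KG^*x\|\le\|G^*x\|=\|Gx\|.
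$$
Squaring gives $\|C_\lambda x\|^2\le2\Re\langle Gx,C_\lambda x\rangle=2\Re\langle P(Gx),C_\lambda x\rangle$. Now apply the Cauchy--Schwarz inequality.
\end{proof}

\begin{theorem}\label{thm:eig}
Let $T_\Phi$ be hyponormal. Then $\overline\lambda$ is an eigenvalue of $T_\Phi^*$ for every $\lambda$ in the open set $\Omega$.
\end{theorem}

\begin{proof}
Choose $a\in\D$ and $\eta\ne0$ with $C_\lambda(a)\eta=0$, and put $x_0:=\eta/(z-a)$. Then $x_0\in L^2_{\C^n}$ and $C_\lambda x_0\in H^2_{\C^n}$. Suppose that $T-\lambda$ has dense range, and choose $x_j\in H^2_{\C^n}$ with $(T-\lambda)x_j\to P((\Phi-\lambda)x_0)$. Lemma \ref{lem:ineq}, applied to $x_j-x_0$, gives $C_\lambda x_j\to C_\lambda x_0$. Multiplying by the adjugate of $C_\lambda$, we get
$$
(\det C_\lambda)\,x_j\ \longrightarrow\ \frac{\det C_\lambda}{z-a}\,\eta\qquad\text{in }H^2_{\C^n}.
$$
Each term on the left vanishes at $a$ at least to the order of $\det C_\lambda$, which is finite because $\lambda\notin Z$. The limit vanishes to a lower order. This is a contradiction.
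\end{proof}

For strict symbols the functions $C_\lambda$ determine the spectrum completely.

\begin{theorem}\label{thm:block}
Let $\Phi\in L^\infty_{M_n}$ be strict, and put $S_\lambda:=\bigl(I-K\,\omega(\Phi-\lambda)\bigr)^{-1}\in L^\infty_{M_n}$. Then for every $\lambda\in\C$ the operator $T_{S_\lambda}$ is invertible, $\|T_{S_\lambda}^{-1}\|\le2$, and
\begin{equation}\label{eq:fact}
T_\Phi-\lambda=T_{S_\lambda}T_{C_\lambda}.
\end{equation}
Furthermore, the following hold.
\begin{itemize}
\item[(a)] $Z$ is the set of eigenvalues of $T_\Phi$, and it has at most $n$ elements.
\item[(b)] $T_\Phi-\lambda$ is bounded below if and only if $(\Phi-\lambda)^{-1}\in L^\infty_{M_n}$.
\item[(c)] $T_\Phi-\lambda$ is Fredholm if and only if $\liminf_{|z|\to1}|\det C_\lambda(z)|>0$, and then its index is $-N(\lambda)$.
\item[(d)] $\dim\ker(T_\Phi-\lambda)^*=N(\lambda)$ for almost every $\lambda$.
\item[(e)] $\sigma(T_\Phi)=Z\cup\cl\Omega$.
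\end{itemize}
\end{theorem}

\begin{proof}
Put $X:=K\,\omega(\Phi-\lambda)$. Then $\|X\|\le\kappa$ a.e.\ and $C_\lambda=(I-X)(\Phi-\lambda)$. Thus $S_\lambda$ and its inverse are bounded, and $\Phi-\lambda=S_\lambda C_\lambda$. This gives (\ref{eq:fact}). If $v\in\C^n$ and $y=(I-X)v$, then $\|v-y\|\le\|v\|$, so $2\Re\langle v,y\rangle\ge\|y\|^2$. Hence $\Re S_\lambda\ge\frac12I$, and $T_{S_\lambda}$ is invertible with the stated bound.

Assertions (a)--(d) now follow from Lemmas \ref{lem:analytic} and \ref{lem:frostman}. For the count in (a), note that each point of $Z$ is an eigenvalue of $\Phi(\zeta)$ for almost every $\zeta$.

For (e), the inclusion $\supseteq$ follows from (a) and Theorem \ref{thm:eig}. Conversely, let $\Delta$ be an open disk disjoint from $Z\cup\Omega$, so that $\det C_\lambda$ has no zero in $\D$ for $\lambda\in\Delta$. We claim that
\begin{equation}\label{eq:miss}
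\sigma(\Phi(\zeta))\cap\Delta=\emptyset\quad\text{for almost every }\zeta\in\T.
\end{equation}
Let $\zeta$ be a point at which $C$ and $K$ have radial limits, $\Phi(\zeta)$ is normal, and $C(\zeta)=\Phi(\zeta)-K(\zeta)\Phi(\zeta)^*$. Suppose that $\Phi(\zeta)$ has an eigenvalue in $\Delta$. Surround it by a circle $\gamma\subset\Delta$ that passes through no eigenvalue. The matrices
$$
(\Phi(\zeta)-\lambda)-tK(\zeta)(\Phi(\zeta)-\lambda)^*\qquad(\lambda\in\gamma,\ 0\le t\le1)
$$
are all invertible. Hence $\lambda\mapsto\det C_\lambda(\zeta)$ has the same winding number along $\gamma$ as $\lambda\mapsto\det(\Phi(\zeta)-\lambda)$, and this number is positive. For $r$ close to $1$, the function $\lambda\mapsto\det C_\lambda(r\zeta)$ has that winding number too. It therefore vanishes somewhere inside $\gamma$, contrary to the choice of $\Delta$. This proves (\ref{eq:miss}).

Since $\Phi$ is normal, (\ref{eq:miss}) shows that $(\Phi-\lambda)^{-1}$ is bounded for each $\lambda\in\Delta$. By (b), $T-\lambda$ is bounded below on $\Delta$, so its semi-Fredholm index is constant there. By (d), this index is zero. Hence $T-\lambda$ is invertible for all $\lambda\in\Delta$. As $Z$ is finite, (e) follows.
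\end{proof}

\begin{cor}\label{cor:block}
If $\Phi$ is strict and $T_\Phi$ is not normal, then $T_\Phi^*$ has a nonempty open set of eigenvalues.
\end{cor}

\begin{proof}
If $\Omega$ were empty, $\sigma(T)$ would be finite, and $T$ would be normal by Putnam's inequality.
\end{proof}

\section{Quasiregular Extensions of Hyponormal Symbols}

From now on $n=1$, and we write $\varphi$, $k$, $s_\lambda$ for $\Phi$, $K$, $S_\lambda$. We assume that $T=T_\varphi$ is not normal. By the Brown--Halmos theorem \cite{BH}, this means that the essential range of $\varphi$ does not lie on a line.

The function $k$ is then not a unimodular constant. Otherwise $\overline C=-\overline kC$, so $C$ would be constant and the values of $\varphi$ would lie on a line. Thus $|k|<1$ in $\D$, and we may define
$$
\Lambda:=\frac{C+k\overline C}{1-|k|^2}\qquad\text{on }\D.
$$
This real-analytic function is the unique solution of $\Lambda-k\overline\Lambda=C$. Its radial limits equal $\varphi$ almost everywhere on the set where $|k|<1$. In $\D$ we have
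\begin{equation}\label{eq:CL}
C_\lambda=(\Lambda-\lambda)-k\,\overline{(\Lambda-\lambda)}.
\end{equation}
Applying $\overline\partial$ and then $\partial$ to $\Lambda-k\overline\Lambda=C$ gives
\begin{equation}\label{eq:belt}
\overline\partial\Lambda=k\,\overline{\partial\Lambda},\qquad
(1-|k|^2)\,\partial\Lambda=C'+k'\overline\Lambda .
\end{equation}

\begin{theorem}\label{thm:dich}
Let $T_\varphi$ be hyponormal and not normal, and let $k\in\mathcal E(\varphi)$. Exactly one of the following holds.
\begin{itemize}
\item[(i)] There is a constant $c$ with $\varphi-c=k\,\overline{(\varphi-c)}$ a.e.
\item[(ii)] $\Lambda=F\circ\chi$, where $F\in H^\infty$ is nonconstant and $\chi$ is an orientation-preserving homeomorphism of $\D$ onto itself.
\end{itemize}
In case {\rm(ii)} we have $\Omega=F(\D)$, and $N(\lambda)$ is the number of zeros of $F-\lambda$. In particular, $\overline\lambda$ is an eigenvalue of $T_\varphi^*$ for every $\lambda\in F(\D)$. If $\|k\|_\infty<1$, then {\rm(ii)} holds, $\chi$ is quasiconformal, and $\varphi$ is the radial boundary function of $F\circ\chi$.
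\end{theorem}

\begin{proof}
Condition (i) says that $C_c\equiv0$. By (\ref{eq:CL}) this is equivalent to $\Lambda\equiv c$.

Suppose that $\Lambda$ is not constant. Then $Z=\emptyset$ and $\Omega=\Lambda(\D)$, by (\ref{eq:CL}). By Theorem \ref{thm:eig}, $\Omega\subseteq\sigma(T)$, so $\Lambda$ is bounded. By (\ref{eq:belt}), Sto\"{\i}low's theorem applies to $\Lambda$ on every disk $\{|z|<r\}$ with $r<1$. The resulting homeomorphisms are charts for a complex structure on $\D$ in which $\Lambda$ is analytic. By the uniformization theorem, $\Lambda=F\circ\chi$ with $F$ analytic and $\chi$ an orientation-preserving homeomorphism onto $\D$ or $\C$. Since $F$ is bounded and nonconstant, the target is $\D$.

The zeros of $C_\lambda$ are the points of $\Lambda^{-1}(\lambda)$. The homotopy
$$
(\Lambda-\lambda)-tk\,\overline{(\Lambda-\lambda)}\qquad(0\le t\le1)
$$
shows that the multiplicity of such a zero $a$ is the local degree of $\Lambda$ at $a$. This is the multiplicity of the zero of $F-\lambda$ at $\chi(a)$.

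Finally, let $\|k\|_\infty<1$. Then (i) would force $\varphi=c$, which is excluded. The map $\chi$ has the same dilatation as $\Lambda$, so it is quasiconformal. The assertion about boundary values was noted above.
\end{proof}

\begin{example}
In the examples of Cowen and Long, $\varphi=\psi+\alpha\overline\psi$. Here $0<\alpha<1$, and $\psi$ is a conformal map of $\D$ onto an ellipse which the real-linear map $w\mapsto w+\alpha\overline w$ carries onto a disk centered at $0$. We may take $k=\alpha$, and then $\Lambda=\psi+\alpha\overline\psi$ in $\D$. So $F$ is a multiple of $z$, and $\chi$ is a multiple of $\psi+\alpha\overline\psi$. \qed
\end{example}

We now compare $T_\varphi$ with the analytic Toeplitz operator $T_F$.

\begin{theorem}\label{thm:same}
Let $\varphi$ be a nonconstant strict symbol, and let $F$ be as in Theorem \ref{thm:dich}.
\begin{itemize}
\item[(a)] $\sigma(T_\varphi)=\sigma(T_F)=\cl F(\D)$.
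\item[(b)] $T_\varphi-\lambda$ is Fredholm if and only if $T_F-\lambda$ is, and the indices agree.
\item[(c)] $\dim\ker(T_\varphi-\lambda)^*=\dim\ker(T_F-\lambda)^*=N(\lambda)$ for almost every $\lambda$.
\item[(d)] With values in $[0,\infty]$,
$$
\tr[T_\varphi^*,T_\varphi]=\tr[T_F^*,T_F]=\frac1\pi\int_\C\dim\ker(T_\varphi-\lambda)^*\,dA(\lambda).
$$
\end{itemize}
\end{theorem}

\begin{proof}
Since $H_\varphi x=P^\perp(kH_{\overline\varphi}x)$, we have $\|H_\varphi x\|\le\kappa\|H_{\overline\varphi}x\|$. Hence
\begin{equation}\label{eq:comm}
[T^*,T]=H_{\overline\varphi}^*H_{\overline\varphi}-H_\varphi^*H_\varphi\ \ge\ (1-\kappa^2)H_{\overline\varphi}^*H_{\overline\varphi}.
\end{equation}
If $T$ were normal, both Hankel operators would vanish and $\varphi$ would be constant. So Theorem \ref{thm:dich} does apply. By (\ref{eq:CL}),
\begin{equation}\label{eq:compar}
(1-\kappa)\,|F\circ\chi-\lambda|\le|C_\lambda|\le2\,|F\circ\chi-\lambda|\qquad\text{in }\D .
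\end{equation}
Also, $|z|\to1$ if and only if $|\chi(z)|\to1$. Assertions (a)--(c) now follow from Theorem \ref{thm:block}, applied to $\varphi$ and to $F$, and from Theorem \ref{thm:dich}.

For (d), let $J:=(1-|k|^2)|\partial\Lambda|^2$ be the Jacobian of $\Lambda$. The area formula gives
$$
\int_\D J\,dA=\int_\C N\,dA=\int_\D|F'|^2\,dA=\pi\tr[T_F^*,T_F].
$$
So we must show that $\int_\D J\,dA=\pi\tr[T^*,T]$.

By (\ref{eq:comm}), the trace is finite exactly when both Hankel operators are Hilbert--Schmidt, that is, when $\varphi$ lies in the Sobolev space $W^{1/2,2}(\T)$. It then equals $\sum_{j\in\mathbb Z}j\,|\widehat\varphi(j)|^2$. The integral of $J$ is finite exactly when $\Lambda\in W^{1,2}(\D)$. In that case the boundary function $\varphi$ lies in $W^{1/2,2}(\T)$. The integral of a Jacobian depends only on the boundary function, so we may compute it with the harmonic extension, and we obtain $\pi\sum j\,|\widehat\varphi(j)|^2$. It remains to prove that $\varphi\in W^{1/2,2}(\T)$ implies $\partial\Lambda\in L^2(\D)$.

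For $a\in\D$ put $\rho_a(\zeta):=(1-|a|^2)^3|\zeta-a|^{-4}$. Then $1\le\int\rho_a\,dm\le2$. If $g\in H^\infty$, the Poisson formula for $g\cdot(1-|a|^2)^2(1-\overline az)^{-2}$ gives
$$
|g(a)|\le\int|g|\,\rho_a\,dm .
$$
Let $\lambda:=\Lambda(a)$ and let $\mu\in\C$ be arbitrary. We apply this inequality to $g=C_\mu$ and to $g=C_\lambda\,(1-\overline az)/(z-a)$. Using (\ref{eq:compar}), we get
$$
(1-\kappa)|\lambda-\mu|\le2\int|\varphi-\mu|\,\rho_a\,dm,\qquad
(1-|a|^2)\,|C_\lambda'(a)|\le2\int|\varphi-\lambda|\,\rho_a\,dm .
$$
By (\ref{eq:belt}), $C_\lambda'(a)=(1-|k(a)|^2)\,\partial\Lambda(a)$. Therefore
$$
(1-|a|^2)\,|\partial\Lambda(a)|\le c\int|\varphi-\mu|\,\rho_a\,dm,
$$
where $c$ depends only on $\kappa$. Take $\mu=\varphi(\xi)$, square, use the Cauchy--Schwarz inequality, and integrate against $\rho_a(\xi)\,dm(\xi)$. This yields
$$
|\partial\Lambda(a)|^2\le2c^2\iint|\varphi(\zeta)-\varphi(\xi)|^2\,\frac{(1-|a|^2)^4}{|\zeta-a|^4|\xi-a|^4}\,dm(\zeta)\,dm(\xi).
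$$
On the part of $\D$ that is nearer to $\zeta$ than to $\xi$, the fraction is at most $16|\xi-a|^{-4}$, and $|\xi-a|\ge\frac12|\zeta-\xi|$. The other part is symmetric. So the integral of the fraction over $a\in\D$ is at most a constant times $|\zeta-\xi|^{-2}$. Hence $\int_\D|\partial\Lambda|^2dA$ is bounded by a constant times
$$
\iint\frac{|\varphi(\zeta)-\varphi(\xi)|^2}{|\zeta-\xi|^2}\,dm(\zeta)\,dm(\xi),
$$
which is finite for $\varphi\in W^{1/2,2}(\T)$.
\end{proof}

Alternative (i) of Theorem \ref{thm:dich} is the class of symbols considered by Nakazi and Takahashi \cite{NT} when $k$ is a finite Blaschke product. It is a true exception.

\begin{example}\label{ex:cone}
Let $E\subset\T$ be closed, nowhere dense and of positive measure, and put $\varphi:=z\,1_E$. Then $\varphi=z^2\overline\varphi$, so $T_\varphi$ is hyponormal, and it is not normal. Let $\Gamma:=\{t\zeta:\ \zeta\in E,\ 0\le t\le1\}$.

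If $\lambda\notin\Gamma$, then near each point of $\T$ the values of $\varphi-\lambda$ lie in a closed half-plane that omits $0$. Hence $T_\varphi-\lambda$ is Fredholm (local sectoriality, see \cite{BS}). The complement of $\Gamma$ is connected, so the index is zero, and $T_\varphi-\lambda$ is invertible by Coburn's lemma. Thus $\sigma(T_\varphi)\subseteq\Gamma$ is nowhere dense. No analytic Toeplitz operator has this spectrum. \qed
\end{example}

We close this section with the application to hyperinvariant subspaces.

\begin{cor}\label{cor:hyper}
Let $T_\Phi$ be hyponormal and not a scalar multiple of the identity. Then $T_\Phi$ has a nontrivial hyperinvariant subspace in each of the following cases.
\begin{itemize}
\item[(a)] $\Phi$ is strict.
\item[(b)] $n=1$, and for some $k\in\mathcal E(\varphi)$ there is no constant $c$ with $\varphi-c=k\,\overline{(\varphi-c)}$.
\item[(c)] $n=1$ and $\varphi$ is continuous.
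\item[(d)] $n=1$, $T_\varphi$ is subnormal, and $\varphi$ is not constant on any set of positive measure.
\end{itemize}
More precisely, in each case either $T_\Phi$ is normal or $T_\Phi^*$ has an eigenvalue.
\end{cor}

\begin{proof}
The spectral subspaces of a normal operator are hyperinvariant, and so is $\cl\ran(T-\lambda)$. It is thus enough to prove the last sentence. Let $T$ be non-normal. Cases (a) and (b) follow from Corollary \ref{cor:block} and Theorem \ref{thm:dich}. In the other two cases we may therefore assume, after a translation, that $\varphi=k\overline\varphi$. Recall that $k$ is not a unimodular constant.

(c) On the open set $O:=\{\varphi\ne0\}$, the function $k$ agrees a.e.\ with the continuous unimodular function $\varphi/\overline\varphi$. By reflection, $k$ is analytic across $O$, so it takes each value on at most a countable subset of $O$. Hence each line through $0$ meets $\varphi(\T)$ in a countable set, and $\varphi(\T)$ has area zero. By Putnam's inequality there is a point $\lambda\in\sigma(T)\setminus\varphi(\T)$. Then $T-\lambda$ is Fredholm and not invertible. Since $\ker(T-\lambda)\subseteq\ker(T-\lambda)^*$, the latter space is nonzero.

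(d) Here $\varphi\ne0$ a.e., so $k$ is a nonconstant inner function. We may assume that $T$ has dense range. Let $M$ be a normal extension of $T$, let $\Pi$ be the projection onto $H^2$, and put $W:=\omega(M)$. Then
$$
T^*x=\Pi M^*x=\Pi WTx\qquad(x\in H^2).
$$
On the other hand, $\overline\varphi=\overline k\varphi$ gives $T^*=T_k^*T$. Hence $\Pi W|_{H^2}=T_k^*$, that is, $\Pi W^*|_{H^2}=T_k$. Since $W$ is unitary and $T_k$ is an isometry, $W^*$ leaves $H^2$ invariant and restricts to $T_k$. So $T_k$ commutes with $T_\varphi$. By \cite{BH}, $\varphi\in H^\infty$, and then the reproducing kernels are eigenvectors of $T^*$.
\end{proof}

\section{Completeness of Eigenvectors}

Throughout this section $\varphi$ is a nonconstant strict scalar symbol. Then $C_\lambda\not\equiv0$ for every $\lambda$, and we write $\theta_\lambda$ for the inner factor of $C_\lambda$. Our goal is the following theorem.

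\begin{theorem}\label{thm:main}
Let $\varphi$ be a nonconstant strict symbol. If $x\in H^2$ is orthogonal to $\ker(T_\varphi-\lambda)^*$ for almost every $\lambda\in\C$, then $x=0$. In particular, the eigenvectors of $T_\varphi^*$ span $H^2$.
\end{theorem}

The proof uses the Wiener--Hopf factors of $s_\lambda$. Taking the principal branch of the logarithm, put
$$
\ell_\lambda:=-\log\bigl(1-k\,\omega(\varphi-\lambda)\bigr),\qquad
A_\lambda:=\exp(P\ell_\lambda),\qquad B_\lambda:=\exp(-P^\perp\ell_\lambda).
$$
Then $s_\lambda=e^{\ell_\lambda}$ and $B_\lambda s_\lambda=A_\lambda$. The functions $\ell_\lambda$ are uniformly bounded, and $|\Im\ell_\lambda|\le\arcsin\kappa<\pi/2$.

Fix $q>2$ with $q\arcsin\kappa<\pi$, and define $p$, $r$, $t$ by
\begin{equation}\label{eq:exp}
\frac1p=\frac12+\frac1q,\qquad \frac1r=1-\frac1q,\qquad \frac1t=\frac12-\frac1q .
\end{equation}
Thus $p>1$, $1<r<2$ and $2<t<\infty$. Both $\log|A_\lambda|$ and $\log|B_\lambda|$ differ from $-\frac12\widetilde{\Im\ell_\lambda}$ by uniformly bounded functions. By Zygmund's theorem, $A_\lambda$ and $\overline{B_\lambda}$ are outer functions in $H^q$, and
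\begin{equation}\label{eq:Lq}
\sup_{\lambda\in\C}\|B_\lambda\|_q<\infty .
\end{equation}
It is essential that $q$ can be taken strictly larger than $2$.

\begin{lemma}\label{lem:range}
Let $x\in H^2$ and $\lambda\in\C$. Then $x\in\cl\ran(T-\lambda)$ if and only if $P(B_\lambda x)\in\theta_\lambda H^p$.
\end{lemma}

\begin{proof}
Write $x=T_{s_\lambda}y$ with $y\in H^2$. Since $\overline{B_\lambda}\in H^q$, we have
$$
P(B_\lambda x)=P(B_\lambda s_\lambda y)=A_\lambda y.
$$
By (\ref{eq:fact}), $x\in\cl\ran(T-\lambda)$ if and only if $y\in\theta_\lambda H^2$. As $A_\lambda$ is outer, this holds if and only if $A_\lambda y\in\theta_\lambda H^p$.
\end{proof}

For $x\in H^2$ define
$$
\psi_x(\lambda):=\int_\T z\,x\,B_\lambda\,dm .
$$
This is the Fourier coefficient of $B_\lambda x$ of index $-1$. By (\ref{eq:Lq}) it is a bounded function of $\lambda$. The next lemma shows that it is weakly differentiable everywhere, including on the essential range of $\varphi$. For a disk $\Delta\subset\C$, let $Y_\Delta:=L^t(\T;L^r(\Delta))$. Its elements are functions $g=g_\lambda(\zeta)$, and $P^\perp$ acts in the variable $\zeta$.

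\begin{lemma}\label{lem:sob}
Let $x\in H^2$ and let $\Delta$ be a disk.
\begin{itemize}
\item[(a)] There is a constant $c$ such that for all $g\in Y_\Delta$,
$$
\int_\Delta\int_\T|x|\,|B_\lambda|\,|P^\perp g_\lambda|\,dm\,dA(\lambda)\le c\,\|x\|_2\,\|g\|_{Y_\Delta}.
$$
\item[(b)] The function $(\zeta,\lambda)\mapsto1/C_\lambda(\zeta)$ belongs to $Y_\Delta$. Moreover, $\psi_x\in W^{1,1}(\Delta)$ and
$$
\frac{\partial\psi_x}{\partial\overline\lambda}=\int_\T z\,x\,B_\lambda\,P^\perp\Bigl(\frac k{C_\lambda}\Bigr)\,dm\qquad\text{a.e.\ in }\Delta .
$$
\end{itemize}
\end{lemma}

\begin{proof}
(a) Apply H\"older's inequality first in $\lambda$, with exponents $q$ and $r$, and then in $\zeta$, with exponents $2$, $q$ and $t$. By (\ref{eq:exp}), the left side is at most
$$
\|x\|_2\,\|B\|_{L^q(\T\times\Delta)}\,\|P^\perp g\|_{Y_\Delta}.
$$
Now use (\ref{eq:Lq}) and the vector-valued Riesz theorem.

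(b) We have $|C_\lambda(\zeta)|\ge(1-\kappa)|\varphi(\zeta)-\lambda|$. Since $r<2$, the function $\lambda\mapsto1/C_\lambda(\zeta)$ lies in $L^r(\Delta)$, with norm bounded independently of $\zeta$. This gives the first assertion.

For fixed $\zeta$, the bounded function $\lambda\mapsto\ell_\lambda(\zeta)$ is smooth away from $\varphi(\zeta)$. Its gradient is at most a constant times $|\varphi(\zeta)-\lambda|^{-1}$. Locally it equals $\log(\varphi(\zeta)-\lambda)-\log C_\lambda(\zeta)$, so (\ref{eq:C}) gives
$$
\partial\ell_\lambda/\partial\overline\lambda=-k/C_\lambda .
$$
Consequently $\ell\in L^\infty(\T;W^{1,r}(\Delta))$. The space $W^{1,r}(\Delta)$ is isomorphic to a closed subspace of an $L^r$-space. The vector-valued Riesz theorem therefore gives $P^\perp\ell\in L^t(\T;W^{1,r}(\Delta))$, with $\nabla_\lambda P^\perp\ell=P^\perp\nabla_\lambda\ell$.

For almost every $\zeta$, then, the function $w(\lambda):=(P^\perp\ell_\lambda)(\zeta)$ lies in $W^{1,r}(\Delta)$, and $e^{-w}\in L^q(\Delta)$ by (\ref{eq:Lq}). So $e^{-w}$ is absolutely continuous on almost every line parallel to the axes, and its gradient $-e^{-w}\nabla w$ lies in $L^1(\Delta)$. Hence $\lambda\mapsto B_\lambda(\zeta)$ belongs to $W^{1,1}(\Delta)$, and
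$$
\nabla_\lambda B_\lambda=-B_\lambda\,P^\perp\nabla_\lambda\ell_\lambda,\qquad
\partial B_\lambda/\partial\overline\lambda=B_\lambda\,P^\perp(k/C_\lambda).
$$
By (a), $x\,\nabla_\lambda B_\lambda$ is integrable on $\T\times\Delta$. We may therefore test against smooth functions of $\lambda$ and apply Fubini's theorem, which proves (b).
\end{proof}

We also need the form of $B_\lambda$ near infinity. For large $|\lambda|$, the analytic function $-C_\lambda/\lambda=1-k\overline\lambda/\lambda-C/\lambda$ has real part at least $(1-\kappa)/2$ in $\D$. So its logarithm is in $H^\infty$, and $\ell_\lambda$ differs from $L_\lambda:=\log(1-\varphi/\lambda)$ by a function in $H^\infty$. Hence
\begin{equation}\label{eq:large}
B_\lambda=\exp(-P^\perp L_\lambda)=\frac{\exp(PL_\lambda)}{1-\varphi/\lambda}\qquad(|\lambda|\ \text{large}).
\end{equation}

Let $\mathcal M$ be the set of all $x\in H^2$ that lie in $\cl\ran(T-\lambda)$ for almost every $\lambda$. Theorem \ref{thm:main} asserts that $\mathcal M=\{0\}$.

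\begin{lemma}\label{lem:psi}
If $x\in\mathcal M$, then $\psi_x=0$ almost everywhere.
\end{lemma}

\begin{proof}
Fix a disk $\Delta$. For $\varepsilon>0$, let $h_{\varepsilon,\lambda}$ be the outer function with modulus $\min(1,|C_\lambda|/\varepsilon)$ on $\T$ that is positive at the origin. Put
$$
g_{\varepsilon,\lambda}:=k\,h_{\varepsilon,\lambda}/C_\lambda .
$$
This function is bounded, and $\theta_\lambda g_{\varepsilon,\lambda}$ is in the Smirnov class. Hence $\theta_\lambda g_{\varepsilon,\lambda}\in H^\infty$.

For each $\lambda$ we have $\log|C_\lambda|\in L^1$, so $h_{\varepsilon,\lambda}\to1$ in measure on $\T$ as $\varepsilon\to0$. It follows that the convergence holds in measure on $\T\times\Delta$. Since $|g_{\varepsilon,\lambda}|\le1/|C_\lambda|$, dominated convergence gives
\begin{equation}\label{eq:conv}
g_\varepsilon\longrightarrow k/C_\lambda\qquad\text{in }Y_\Delta .
\end{equation}

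By Lemma \ref{lem:range}, for almost every $\lambda$ the function $f:=P(B_\lambda x)$ lies in $\theta_\lambda H^p$. Fix such a $\lambda$ and write $g:=g_{\varepsilon,\lambda}$. The function $z\,P^\perp(B_\lambda x)\,P^\perp g$ has only negative frequencies, and $zf\,Pg$ has only positive ones. Therefore
$$
\int_\T z\,x\,B_\lambda\,P^\perp g\,dm=\int_\T zf\,P^\perp g\,dm=\int_\T zfg\,dm=0,
$$
where the last equality holds because $fg\in H^p$.

Now let $\varepsilon\to0$. By (\ref{eq:conv}) and Lemma \ref{lem:sob}, we obtain $\partial\psi_x/\partial\overline\lambda=0$ in $\Delta$, in the sense of distributions. As $\Delta$ was arbitrary, Weyl's lemma shows that $\psi_x$ agrees a.e.\ with an entire function. By (\ref{eq:large}), $B_\lambda\to1$ in measure as $\lambda\to\infty$, and by (\ref{eq:Lq}) the convergence holds in $L^2$. So $\psi_x(\lambda)\to\int zx\,dm=0$. Liouville's theorem completes the proof.
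\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Suppose that $\mathcal M$ contains a vector $x\ne0$. We have
$$
P(B_\lambda zx)=zP(B_\lambda x)+\psi_x(\lambda).
$$
By Lemmas \ref{lem:psi} and \ref{lem:range}, it follows that $zx\in\mathcal M$. By induction, $z^jx\in\mathcal M$ for all $j\ge0$. Lemma \ref{lem:psi} then shows that, for almost every $\lambda$, all negative Fourier coefficients of $B_\lambda x$ vanish. That is, $B_\lambda x\in H^p$.

The function $\exp(PL_\lambda)$ in (\ref{eq:large}) is outer. So for almost every large $\lambda$, the function $x/(1-\varphi/\lambda)$ is in the Smirnov class and in $L^2$, hence in $H^2$. By continuity this holds for all large $\lambda$. Expanding in powers of $1/\lambda$, we get $\varphi^jx\in H^2$ for all $j\ge0$.

The closed span of the functions $z^i\varphi^jx$, $i,j\ge0$, is thus a nonzero shift-invariant subspace of $H^2$. By Beurling's theorem it equals $\theta H^2$ for some inner $\theta$. It is invariant under multiplication by $\varphi$, so $\varphi\theta\in\theta H^2$. Hence $\varphi\in H^\infty$.

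But then every function in $\cl\ran(T-\varphi(a))$ vanishes at $a$. Since $\varphi$ is analytic and nonconstant, the preimage under $\varphi$ of a null set is a null set. So $x(a)=0$ for almost every $a\in\D$, a contradiction.
\end{proof}

We can now write down the model. Let $\Lambda=F\circ\chi$ as in Theorem \ref{thm:dich}. For $x\in H^2$ define
$$
\widehat x(w):=P(B_{F(w)}\,x)\bigl(\chi^{-1}(w)\bigr)\qquad(w\in\D).
$$

\begin{theorem}\label{thm:model}
Let $\varphi$ be a nonconstant strict symbol. The map $x\mapsto\widehat x$ is linear and injective, each functional $x\mapsto\widehat x(w)$ is bounded, and
$$
\widehat 1=1,\qquad \widehat{T_\varphi x}=F\,\widehat x\qquad(x\in H^2).
$$
Hence $T_\varphi$ is unitarily equivalent to multiplication by $F\in H^\infty$ on a reproducing kernel Hilbert space of functions on $\D$. If $T_\varphi$ is cyclic, then $F$ is univalent and these functions are analytic.
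\end{theorem}

\begin{proof}
Boundedness follows from (\ref{eq:Lq}), and $\widehat1=1$ because $PB_\lambda=1$. Let $\lambda=F(w)$ and $a=\chi^{-1}(w)$. Then $\theta_\lambda(a)=0$. By Lemma \ref{lem:range}, the functional $x\mapsto\widehat x(w)$ vanishes on the range of $T-\lambda$. This is the intertwining relation.

Suppose that $\widehat x=0$. The function $F$ has only countably many critical values. By Lemma \ref{lem:frostman} and Theorem \ref{thm:dich}, for almost every $\lambda$ the function $\theta_\lambda$ is therefore a Blaschke product, possibly constant, with simple zeros at the points of $\Lambda^{-1}(\lambda)$. At these points $P(B_\lambda x)$ vanishes. By Lemma \ref{lem:range}, $x\in\mathcal M$, and so $x=0$ by Theorem \ref{thm:main}. The space in the statement is $\{\widehat x:x\in H^2\}$, with the norm $\|\widehat x\|:=\|x\|$.

If $T$ is cyclic, then $\dim\ker(T-\lambda)^*\le1$ for all $\lambda$. By (\ref{eq:fact}), $N(\lambda)\le1$, so $F$ is univalent. For $\lambda\in F(\D)$, Theorem \ref{thm:same} shows that $T-\lambda$ is Fredholm of index $-1$. It is injective, and $1\notin\ran(T-\lambda)$ because $\widehat1=1$. Thus the map
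$$
H^2\oplus\C\to H^2,\qquad (y,c)\mapsto(T-\lambda)y+c,
$$
is invertible, and its inverse depends analytically on $\lambda$. If $x=(T-F(w))y+c$, then $c=\widehat x(w)$. So $\widehat x$ is analytic.
\end{proof}

\begin{remark}
In the cyclic case, $T_\varphi^*$ belongs to the Cowen--Douglas class $B_1$ of the domain $\{\overline\lambda:\lambda\in F(\D)\}$ \cite{CD}. In particular, $T_\varphi$ is irreducible, and every operator that commutes with it is multiplication by a bounded analytic function in the model. \qed
\end{remark}

\section{Open Problems}

\noindent{\bf 1. Halmos's problem up to similarity.} Theorems \ref{thm:same} and \ref{thm:model} attach to $T_\varphi$ an analytic Toeplitz operator with the same spectral picture, but they do not compare the norm of the model with a Hardy norm. The Cowen--Long weighted shifts are similar to multiples of the unilateral shift.

\medskip
\noindent{\bf Problem 6.1.} Is every non-normal subnormal Toeplitz operator on $H^2$ similar to an analytic Toeplitz operator?

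\bigskip
\noindent{\bf 2. Completeness for matrix symbols.} Lemma \ref{lem:sob} depends on the exponential formula for $B_\lambda$, which has no counterpart for matrices.

\medskip
\noindent{\bf Problem 6.2.} If $\Phi\in L^\infty_{M_n}$ is strict, do the eigenvectors of $T_\Phi^*$ span $H^2_{\C^n}$?

\bigskip
\noindent{\bf 3. Symbols that are not strict.} When $\|k\|_\infty=1$, the estimate (\ref{eq:Lq}) is not available for any $q>2$. Example \ref{ex:cone} shows that new phenomena appear.

\medskip
\noindent{\bf Problem 6.3.} Are the eigenvectors of $T_\varphi^*$ complete whenever alternative (ii) of Theorem \ref{thm:dich} holds? Does $T_\varphi$ have a nontrivial hyperinvariant subspace whenever alternative (i) holds?

\end{document}
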